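# THE EXACT CONSTANT IN THE UNIFORM IN BANDWIDTH LAW FOR KERNEL DENSITY ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Einmahl and Mason showed that the normalized sup-norm deviation of a kernel density estimator, maximized over all bandwidths between $c\log n/n$ and $1$, has a finite limit superior. We compute this constant under their original assumptions, together with the limit inferior. For compactly supported kernels we also replace their entropy assumption by a condition which is necessary and sufficient for finiteness.

## 1. Introduction and statements of main results

Consider independent observations $X_1,X_2,\ldots$ from a law $P$ on $\mathbb R^d$ with Lebesgue density $f$. Throughout, the kernel $K$ is a Borel function such that

(K.i) $K$ is integrable and $\int K=1$;

(K.ii) $\kappa:=\sup|K|<\infty$.

Put $g_{x,h}(y)=K((x-y)/h^{1/d})$ and $\widehat f_{n,h}(x)=(nh)^{-1}\sum_{i\le n}g_{x,h}(X_i)$. For $c>0$ we study

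$$T_n(c)=\sup_{c\log n/n\le h\le1}\frac{\sqrt{nh}\,\|\widehat f_{n,h}-\mathbb E\widehat f_{n,h}\|_\infty}{\sqrt{\log(1/h)\vee\log\log n}}.$$

Einmahl and Mason [8] impose two conditions on the class $\mathcal K=\{g_{x,h}:x\in\mathbb R^d,h>0\}$.

(K.iii) There are $C,\nu>0$ such that, for all $0<\varepsilon<1$ and all probability measures $Q$, at most $C\varepsilon^{-\nu}$ balls of $L_2(Q)$-radius $\kappa\varepsilon$ are needed to cover $\mathcal K$.

(K.iv) Every member of $\mathcal K$ is the pointwise limit of a sequence from a fixed countable subclass $\mathcal K_0$.

Their Theorem 1 says that if $f$ is bounded, then

$$\limsup_{n\to\infty}T_n(c)<\infty\qquad\text{a.s.}\tag{1.1}$$

It does not identify the value of this limit superior.

Exact constants have since been obtained on parts of the bandwidth range, under stronger assumptions. Varron [15] and Varron and Van Keilegom [17] treat continuous densities, compactly supported kernels and intervals $[a_n,b_n]$ with $na_n/\log n\to\infty$ and $\log(1/b_n)/\log\log n\to\infty$. Deheuvels and Ouadah [4] allow any $b_n\to0$, with convergence in probability, but also need $na_n/\log n\to\infty$. The excluded orders $\log n/n$ and $(\log n)^{-s}$ have been studied along single bandwidth sequences, for increments of the empirical distribution function; see [13], [3] and [16]. Portier [14] recently gave explicit finite-sample bounds valid for all bandwidths, which are not asymptotically exact.

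We shall see that the constant in (1.1) is determined by just these two excluded orders. Let $M$ be the essential supremum of $f$. If $M<\infty$, set

$$\sigma^2=M\int K^2,\qquad \Lambda(\theta)=M\int\big(e^{\theta K(u)}-1-\theta K(u)\big)\,du,$$

and for $\lambda,L>0$ define

$$B_\pm(\lambda,L)=\inf_{\theta>0}\frac{L+\lambda\Lambda(\pm\theta)}{\theta},\qquad B=B_+\vee B_-,\qquad \gamma(t)=\frac{B(t,1)}{\sqrt t}.$$

The function $\gamma$ is continuous and tends to $\sqrt2\,\sigma$ at infinity (Lemma 1). Write $\gamma^*(c)=\sup_{t\ge c}\gamma(t)$.

Our results also apply to kernels which violate (K.iii). For these we assume compact support, with a variant of (K.iv):

(K.c) $K$ vanishes outside $[-R,R]^d$, and there is a countable set $\Xi\subset\mathbb R^d\times(0,\infty)$ such that each $(x,h)$ is the limit of a sequence $(x_m,h_m)\in\Xi$ along which $g_{x_m,h_m}\to g_{x,h}$ pointwise.

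Every continuous kernel with compact support satisfies (K.c). Let $|\cdot|$ be the maximum norm, and let $\mathcal L=\{g_{x,r}:|x|\le2,\ 1/2\le r\le4\}$. These functions vanish outside $I=[-2-4R,2+4R]^d$. With independent variables $U_i$ uniform on $I$ and independent Rademacher variables $\xi_i$, put

$$\varphi(m)=\mathbb E\sup_{g\in\mathcal L}\Big|\sum_{i\le m}\xi_ig(U_i)\Big|,\qquad \Gamma=\limsup_{m\to\infty}\frac{\varphi(m)}{\sqrt{m\log\log m}}.$$

The number $\Gamma$ depends on the kernel alone and involves only a bounded range of scales.

**THEOREM 1.** *Let $M<\infty$. Assume either (K.iii) and (K.iv), or (K.c) and $\Gamma=0$. Then for every $c>0$, with probability 1,*

$$\limsup_{n\to\infty}T_n(c)=2\sigma\vee\gamma^*(c),\qquad \liminf_{n\to\infty}T_n(c)=\gamma^*(c).\tag{1.2}$$

*Moreover, $T_n(c)\to\gamma^*(c)$ in probability.*

No continuity of $f$ is needed. Under (K.iii) and (K.iv), no support or decay condition on $K$ is needed either.

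**COROLLARY 1.** *If in addition $K\ge0$, the equation $\gamma(c_*)=2\sigma$ has a unique solution. For $c\le c_*$, $T_n(c)\to\gamma(c)$ a.s. For $c>c_*$, with probability 1,*

$$\liminf_{n\to\infty}T_n(c)=\gamma(c)<2\sqrt M\,\|K\|_2=\limsup_{n\to\infty}T_n(c).$$

REMARK 1. Let $K$ be the indicator of a half-open unit cube, and put $H(y)=(1+y)\log(1+y)-y$. Then $\gamma(c)=My\sqrt c$, where $y>0$ solves $cMH(y)=1$. The critical case is $H(y)=y^2/4$, which gives $c_*\approx0.236/M$.

Theorem 1 comes from a description of the deviation at each bandwidth. Write

$$W_n(h)=nh\,\|\widehat f_{n,h}-\mathbb E\widehat f_{n,h}\|_\infty.$$

**THEOREM 2.** *Under the assumptions of Theorem 1, each of the following holds with probability 1.*

(i) *For $c>0$,*

$$\lim_{n\to\infty}\ \sup_{c\log n/n\le h\le1}\frac{W_n(h)}{B(nh,\log(1/h)+\log\log n)}=1.$$

(ii) *If $c>0$, $b_n\ge c\log n/n$ and $\log(1/b_n)/\log\log n\to\infty$, then*

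$$\lim_{n\to\infty}\ \sup_{c\log n/n\le h\le b_n}\Big|\frac{W_n(h)}{B(nh,\log(1/h))}-1\Big|=0.$$

(iii) *If $s>0$ and $h_n=(\log n)^{-s}$, then*

$$\limsup_{n\to\infty}\frac{W_n(h_n)}{\sqrt{nh_n\log\log n}}=\sigma\sqrt{2(1+s)}.$$

REMARK 2. When $nh/\log n\to\infty$, the denominator in (ii) is asymptotic to $\sigma\sqrt{2nh\log(1/h)}$, the Gaussian normalization found in [10, 15, 17]. Part (ii) gives the exact size of the stochastic error for any data-driven bandwidth in its range, down to $c\log n/n$. By (iii), the condition on $b_n$ cannot be relaxed to allow $(\log n)^{-s}$.

Next we determine when (1.1) holds at all.

**THEOREM 3.** *Assume (K.c) and let $c>0$.*

(a) *If $M<\infty$ and $\Gamma<\infty$, then (1.1) holds.*

(b) *If $M=\infty$, or if $\Gamma=\infty$ and $f$ is bounded away from zero on some ball, then $\limsup_nT_n(c)=\infty$ a.s.*

*Thus (1.1) holds for every bounded density if and only if $\Gamma<\infty$.*

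**COROLLARY 2.** *For $\alpha>0$, consider the compactly supported kernels for which*

$$\sup_{u\ne v}|K(u)-K(v)|\,\big(\log(e+|u-v|^{-1})\big)^\alpha<\infty.\tag{1.3}$$

(a) *If $\alpha>1/2$, Theorems 1 and 2 apply to all these kernels, although some of them violate (K.iii).*

(b) *If $\alpha<1/2$, one of these kernels has $\limsup_nT_n(c)=\infty$ a.s. for every $c>0$ and every density bounded away from zero on some ball.*

REMARK 3. The criterion in Theorem 3 is modeled on the law of the iterated logarithm in Banach spaces ([12], Chapter 8); see [1] for criteria of this type for triangular arrays. Rates for kernels outside (K.iii), along a single bandwidth sequence, are studied in [18]. We do not decide the case $\alpha=1/2$, and we do not treat the regression estimators of [8].

Theorems 1 and 2 are proved in Section 2 and Theorem 3 in Section 3. The upper bounds follow [7, 8] in combining Talagrand's inequality with a moment bound, and use a bandwidth grid as in [15]. At $h\asymp\log n/n$ the usual moment bound is too large, and we improve it with an enlarged ghost sample, a device used in [5]. The lower bounds use the second moment of truncated likelihood ratios, as in minimax testing (compare [6]).

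## 2. Proofs of Theorems 1 and 2 and Corollary 1

In this section $M<\infty$. Write $S_n(g)=\sum_{i\le n}(g(X_i)-Pg)$ and $\|S_n\|_{\mathcal G}=\sup_{g\in\mathcal G}|S_n(g)|$, so that $W_n(h)=\sup_x|S_n(g_{x,h})|$. Since $K$ is Borel, suprema over Borel sets of parameters are measurable on the completed probability space. The letter $C$ denotes constants which may change from line to line.

**LEMMA 1.** (a) *$B$ is nondecreasing in each argument and homogeneous of degree one. In particular $B(\lambda,L)=\sqrt{\lambda L}\,\gamma(\lambda/L)$.*

(b) *$\gamma$ is positive and continuous, and $\gamma(t)\to\sqrt2\,\sigma$ as $t\to\infty$. Hence $B(\lambda,L)\asymp\sqrt{\lambda L}$ on $\{\lambda\ge t_0L\}$, for each $t_0>0$.*

(c) *For all $x,h$ and real $\theta$, $\mathbb Ee^{\theta S_n(g_{x,h})}\le e^{nh\Lambda(\theta)}$. Moreover,*

$$\mathbb P\Big\{\max_{m\le n}|S_m(g_{x,h})|>B(nh,L)\Big\}\le2e^{-L}.$$

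PROOF. Part (a) is clear from the definition, and it implies the continuity of $\gamma$. For $\theta>0$,

$$\tfrac12\sigma^2\theta^2e^{-\kappa\theta}\le\Lambda(\pm\theta)\le\tfrac12\sigma^2\theta^2e^{\kappa\theta}.\tag{2.1}$$

The choice $\theta=\sqrt{2/t}/\sigma$ gives $\limsup_{t\to\infty}\gamma(t)\le\sqrt2\sigma$. By convexity, $\Lambda(\pm\theta)/\theta$ is nondecreasing. Splitting the infimum at any $\theta_0>0$ therefore gives

$$B_\pm(t,1)\ge\min\{\sigma\sqrt{2t}\,e^{-\kappa\theta_0/2},\ t\Lambda(\pm\theta_0)/\theta_0\},$$

and (b) follows. Finally, for $g=g_{x,h}$, the inequalities $e^z-1-z\ge0$ and $f\le M$ give

$$\log Pe^{\theta(g-Pg)}\le P(e^{\theta g}-1-\theta g)\le h\Lambda(\theta).$$

Doob's inequality and optimization in $\theta$ yield (c). □

We use the versions of Talagrand's inequality due to Bousquet [2] and Klein and Rio [11]. The maximal form below follows from Bousquet's bound on the moment generating function, Doob's inequality and $H(y)\ge\frac y2\log(1+y)$.

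**INEQUALITY.** *Let $\mathcal G$ be a countable class of functions bounded by $2\kappa$, and put $\kappa_1=4\kappa$. Let $E=\mathbb E\|S_n\|_{\mathcal G}$ and $v\ge n\sup_{g\in\mathcal G}Pg^2+2\kappa_1E$. Then for $t>0$,*

$$\mathbb P\Big\{\max_{m\le n}\|S_m\|_{\mathcal G}\ge E+t\Big\}\le\exp\Big(-\frac t{2\kappa_1}\log\Big(1+\frac{\kappa_1t}v\Big)\Big),\tag{2.2}$$

$$\mathbb P\{\|S_n\|_{\mathcal G}\le E-t\}\le\exp\Big(-\frac{t^2}{2v+2\kappa_1t}\Big).\tag{2.3}$$

Suppose that $\lambda\ge t_0L$ and that we can take $v=\eta\lambda$. The function $u\mapsto u\log(1+a/u)$ is increasing for each $a>0$. Using this with $u=\sqrt{\lambda/L}$, we obtain from (2.2)

$$\mathbb P\Big\{\max_{m\le n}\|S_m\|_{\mathcal G}\ge E+\varepsilon\sqrt{\lambda L}\Big\}\le(1+a_1/\eta)^{-a_2L},\tag{2.4}$$

where $a_1=\kappa_1\varepsilon/\sqrt{t_0}$ and $a_2=\varepsilon\sqrt{t_0}/(2\kappa_1)$.

We prove the upper bounds in two cases. In *Case A*, (K.iii) and (K.iv) hold, and we put $\Gamma_0=0$. In *Case B*, (K.c) holds with $\Gamma<\infty$, and we put $\Gamma_0=\Gamma$. Let

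$$L_{n,s}(h)=\log(1/h)+s\log\log n.$$

Let $\mathcal D(h,\delta)$ consist of the functions $u$ with $Pu^2\le\delta^2h$ which have the form $g_{x,r}$ or $g_{x,r}-g_{y,r'}$, where $r,r'\in[h,2h]$ and $|x-y|\le h^{1/d}$.

**PROPOSITION 1.** *In either case there is a constant $C_0$ with the following property. Given $c,\varepsilon>0$ and $0<s\le1$, there is a $\delta>0$ such that for all large $n$ and all $h\in[c\log n/n,1]$, with $\lambda=nh$ and $L=L_{n,s}(h)$,*

$$\mathbb P\Big\{\max_{m\le n}\|S_m\|_{\mathcal D(h,\delta)}>(2\varepsilon+C_0\Gamma_0/\sqrt s)\sqrt{\lambda L}\Big\}\le e^{-2L}.$$

PROOF. Uniformly in $h$ we have $L\to\infty$ and, for large $n$, $L\le2\log n$. Thus $\lambda\ge t_0L$ with $t_0=c/2$.

*Case A.* Let $\mathcal G$ be the class of differences $u$ of two members of $\mathcal K_0\cup\{0\}$ with $Pu^2\le4\delta^2h$. By (K.iv) and bounded convergence, $\|S_m\|_{\mathcal D(h,\delta)}\le\|S_m\|_{\mathcal G}$. We claim that for each $\eta>0$, all small $\delta$ and then all large $n$,

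$$\mathbb E\|S_n\|_{\mathcal G}\le\eta\sqrt{\lambda L}.\tag{2.5}$$

Given the claim, $v/\lambda$ can be made arbitrarily small, and (2.4) proves the proposition in this case.

We recall the standard moment bound ([9], Proposition 2.1; see also [8], Corollary 4). Let $\mathcal F$ be a countable, uniformly bounded class with polynomial covering numbers as in (K.iii), and suppose $\sup_{\mathcal F}Pg^2\le\rho^2$ with $\rho$ small. Then for all $N$,

$$\mathbb E\|S_N\|_{\mathcal F}\le C\big(\sqrt{N\rho^2\log(1/\rho)}+\log(1/\rho)\big),$$

where $C$ depends only on the uniform bound and the covering constants. Apply this to $\mathcal G$ and to $\{u^2:u\in\mathcal G\}$. For fixed small $\delta$, large $n$ and all $N$, we get

$$\mathbb E\|S_N\|_{\mathcal G}\le C_1(\delta\sqrt{NhL}+L),\qquad \mathbb E\sup_{u\in\mathcal G}\sum_{i\le N}u^2(X_i)\le C_1(\delta^2Nh+L),\tag{2.6}$$

with $C_1$ depending only on $K$. If $\lambda\ge t_1L$, where $t_1=(2C_1/\eta)^2$, the first bound gives (2.5) for small $\delta$.

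Suppose instead that $\lambda<t_1L$. Then $h\le2t_1\log n/n$, so $\log n\le2L$ for large $n$. Fix an integer $k$. Take $N=kn$ independent observations $X_{ij}$ from $P$, $i\le n$, $j\le k$, and independent indices $J_i$ uniform on $\{1,\ldots,k\}$. The variables $X_{iJ_i}$ form a sample of size $n$ from $P$.

Condition on the array. By (K.iii), $\mathcal G$ has a subset of size at most $CN^{2\nu}$ which is a $1/N$-net in $L_2$ of the empirical measure of the array. Replacing $u$ by its nearest net point changes $\sum_i\xi_iu(X_{iJ_i})$ by at most 1. For $\theta>0$, averaging over the $\xi_i$ and $J_i$ gives

$$\mathbb E_{\xi,J}\exp\Big(\theta\sum_i\xi_iu(X_{iJ_i})\Big)=\prod_i\frac1k\sum_j\cosh(\theta u(X_{ij}))\le\exp\Big(\frac{\theta^2e^{2\kappa\theta}}{2k}\sum_{i,j}u^2(X_{ij})\Big).$$

Now use symmetrization, the exponential bound for the expectation of a finite maximum, and the second part of (2.6). For large $n$ they give

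$$\mathbb E\|S_n\|_{\mathcal G}\le2+C_2L/\theta+C_1\theta e^{2\kappa\theta}(\delta^2t_1+1/k)L,$$

where $C_2$ depends only on $K$. Choose first $\theta$ large, then $k$ large and $\delta$ small. Since $L\le\sqrt{\lambda L/t_0}$, we obtain (2.5).

*Case B.* For $z\in h^{1/d}\mathbb Z^d$, let

$$\mathcal L_z=\{g_{x,r}:|x-z|\le2h^{1/d},\ h/2\le r\le4h\}.$$

This is a rescaled copy of $\mathcal L$, supported in $I_z=z+h^{1/d}I$. Put $q_z=P(I_z)/h$. The cubes $I_z$ have bounded overlap, so $\sum_zq_z\le C/h$.

Let $\mathcal G_z$ be the class of differences $u$ of two members of $\{g_{x,r}\in\mathcal L_z:(x,r)\in\Xi\}\cup\{0\}$ with $Pu^2\le4\delta^2h$. By (K.c), $\|S_m\|_{\mathcal D(h,\delta)}\le\sup_z\|S_m\|_{\mathcal G_z}$.

Deleting terms from a Rademacher sum cannot increase its expected supremum. In particular $\varphi$ is nondecreasing, and it is clearly subadditive. A Poisson variable with mean $n$ is at least $n$ with probability at least $1/2$. Also, a Poisson process of intensity $nf$ on $I_z$ is a thinning of one of intensity $nM$. So if $\Pi$ is Poisson with mean $M\lambda\operatorname{vol}(I)$, then

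$$\mathbb E\|S_n\|_{\mathcal G_z}\le4\,\mathbb E\sup_{g\in\mathcal L_z}\Big|\sum_{i\le n}\xi_ig(X_i)\Big|\le8\,\mathbb E\varphi(\Pi)\le16\,\varphi(\lceil M\lambda\operatorname{vol}(I)\rceil).$$

Since $c\log n\le\lambda\le n$, the right-hand side is $o(\lambda)$, and for large $n$ it is at most $(\varepsilon+C_0\Gamma/\sqrt s)\sqrt{\lambda L}$. Trivially, $\mathbb E\|S_n\|_{\mathcal G_z}$ and $n\sup_{\mathcal G_z}Pu^2$ are also at most $Cq_z\lambda$.

Thus (2.4) applies to $\mathcal G_z$ with $\eta_z=\min(5\delta^2,Cq_z)$; cubes with $q_z=0$ may be ignored. The probability in the proposition is at most

$$\sum_z(1+a_1/\eta_z)^{-a_2L}\le\Big(1+\frac{a_1}{5\delta^2}\Big)^{1-a_2L}\sum_z\frac{Cq_z}{a_1}\le Ce^L\Big(1+\frac{a_1}{5\delta^2}\Big)^{1-a_2L}.$$

It suffices to choose $\delta$ so that $a_2\log(1+a_1/(5\delta^2))\ge4$. □

Translations and dilations act continuously on $L_2(\mathbb R^d)$, and $f\le M$. By scaling, for each $\delta>0$ and all small enough $\tau>0$, we therefore have for every $h>0$

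$$P(g_{x,r}-g_{y,r'})^2\le\delta^2h/16\quad\text{if } r,r'\in[h,2h],\ |r-r'|\le2\tau h,\ |x-y|\le\tau h^{1/d}.\tag{2.7}$$

**PROPOSITION 2.** *In either case, given $c>0$ there is a constant $C_3$ with the following property. For $0<\varepsilon,s\le1$, outside an event of probability $O((\log n)^{-s(1+\varepsilon)})$,*

$$\max_{m\le n}W_m(r)\le\big(1+C_3(\varepsilon+\Gamma_0/\sqrt s)\big)B(nr,L_{n,s}(r))\quad\text{for all } r\in[c\log n/n,1].$$

PROOF. Take $\delta$ from Proposition 1, with $c/2$ in place of $c$, and then $\tau<1$ from (2.7). Fix $h=2^{-j}\in[c\log n/(2n),1/2]$ and put $L=L_{n,s}(h)$.

Consider the grid of pairs $(y,r')$ with $y\in\tau h^{1/d}\mathbb Z^d$ and $r'\in\{(1+\tau)^ih:i\ge0\}\cap[h,2h]$. Call a pair *active* if $Pg_{y,r'}^2\ge\delta^2h/4$. For an active pair, (2.7) gives $Pg_{x,r'}^2\ge\delta^2h/16$ for all $x$ in the lattice cube centered at $y$, which has volume $\tau^dh$. By Fubini's theorem,

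$$\int Pg_{x,r'}^2\,dx=r'\|K\|_2^2\le2h\|K\|_2^2.$$

Hence there are at most $C/h$ active pairs, whatever the tails of $f$ and $K$.

Given $x$ and $r\in[h,2h]$, take the nearest $y$ and the largest $r'\le r$ in the grid. If $(y,r')$ is active, then $g_{x,r}-g_{y,r'}\in\mathcal D(h,\delta)$. Otherwise $g_{x,r}\in\mathcal D(h,\delta)$. Apply Lemma 1(c) to the active pairs and Proposition 1 to $\mathcal D(h,\delta)$. Outside an event of probability at most

$$Ch^{-1}e^{-(1+\varepsilon)L}+e^{-2L}\le Ch^\varepsilon(\log n)^{-s(1+\varepsilon)},$$

we get, for all $r\in[h,2h]$,

$$\max_{m\le n}W_m(r)\le B(nr,(1+\varepsilon)L)+(2\varepsilon+C_0\Gamma_0/\sqrt s)\sqrt{nrL}.$$

Now sum the probabilities over $j$, note that $L\le L_{n,s}(r)+\log2$, and apply Lemma 1(a) and (b). □

Use Proposition 2 with $s=1$ along $n_k=\lceil(1+\varepsilon)^k\rceil$. The exceptional probabilities are summable. For large $k$ and $n_{k-1}<n\le n_k$, we have $\log n/n\ge\log n_k/n_k$ and

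$$B(n_kh,L_{n_k,1}(h))\le(1+2\varepsilon)B(nh,L_{n,1}(h)).$$

The Borel–Cantelli lemma, followed by $\varepsilon\to0$, gives

$$\limsup_{n\to\infty}\ \sup_{c\log n/n\le h\le1}\frac{W_n(h)}{B(nh,L_{n,1}(h))}\le1+C_3\Gamma_0\qquad\text{a.s.}\tag{2.8}$$

The matching lower bound needs only (K.i), (K.ii) and $M<\infty$.

**PROPOSITION 3.** *Given $0<\varepsilon<1/2$ and $t_0>0$, there are $a,h_0,L_0>0$ with the following property. If $h\le h_0$, $L\ge L_0$ and $\lambda=nh\ge t_0L$, there is a nonrandom set $F\subset\mathbb R^d$ of at most $1/h$ points such that*

$$\mathbb P\Big\{\max_{x\in F}|S_n(g_{x,h})|\ge(1-2\varepsilon)B(\lambda,L)\Big\}\ge\frac18\min\big\{1,\ ah^{-1}e^{-(1-\varepsilon/2)L}\big\}.$$

PROOF. If $K\ge0$ a.e., then $B=B_+$. Otherwise both $K$ and $-K$ are positive on sets of positive measure. The value of $\int K$ plays no role below. Replacing $K$ by $-K$ if necessary, we may thus assume that $B(\lambda,L)=B_+(\lambda,L)$ and that $K>0$ on a set of positive measure.

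Then $\theta\Lambda'(\theta)-\Lambda(\theta)$ increases continuously from $0$ to $\infty$. Define $\theta>0$ by

$$\lambda(\theta\Lambda'(\theta)-\Lambda(\theta))=(1-\varepsilon)L.$$

This $\theta$ attains the infimum defining $B_+(\lambda,(1-\varepsilon)L)$, so

$$\lambda\Lambda'(\theta)=B_+(\lambda,(1-\varepsilon)L)\ge(1-\varepsilon)B(\lambda,L).\tag{2.9}$$

Since $\lambda\ge t_0L$, $\theta$ is bounded. Consequently $\Lambda'(\theta)\asymp\theta$ and $\lambda\theta^2\asymp L$. The constants $C$ in this proof depend only on $K$, $M$ and $t_0$.

*Choice of the points.* Fix a small $\eta>0$, and choose $R_1$ with $\int_{|u|>R_1}K^2\le\eta$. Let $A=\{f>M-\eta\}$. By the Lebesgue density theorem there is a cube $V$ with

$$\operatorname{vol}(V\setminus A)\le\eta(2R_1)^{-d}\operatorname{vol}(V).$$

For small $h$, at least half of $V$ is filled by disjoint cubes $V_j$ of side $2R_1h^{1/d}$. At least half of these satisfy $\operatorname{vol}(V_j\setminus A)\le4\eta h$. For such a cube, with center $x_j$,

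$$\int K^2(u)\Big(M-f(x_j-h^{1/d}u)\mathbf 1\{|u|\le R_1\}\Big)\,du\le C\eta.\tag{2.10}$$

Put $g_j=g_{x_j,h}$, $u_j=(e^{\theta g_j}-1)\mathbf 1_{V_j}$ and $\mu_j=Pu_j$. Then $|\mu_j|\le C\theta h$. For a suitable $a=a(\eta)>0$ we can retain $N=\lceil a/h\rceil\le1/h$ of these cubes, on which the $\mu_j$ are all nonnegative or all nonpositive. Let $F$ be the set of their centers.

*Change of measure.* Let $P_j$ have density $\ell_j=(1+u_j)/(1+\mu_j)$ with respect to $P$. For $i\ne j$ we have $u_iu_j=0$, so

$$P(\ell_i\ell_j)=\frac{1+\mu_i+\mu_j}{(1+\mu_i)(1+\mu_j)}\le1.\tag{2.11}$$

From $0\le K(e^{\theta K}-1)\le C\theta K^2$, (2.10) and $|Pg_j|\le Ch$, we get

$$P_jg_j-Pg_j=\frac{P(u_jg_j)-\mu_jPg_j}{1+\mu_j}\ge(1-C(\eta+h))\,h\Lambda'(\theta).$$

With $H\ge0$ as in Remark 1, and since $f\le M$,

$$P_j\log\ell_j=\frac{PH(u_j)-H(\mu_j)}{1+\mu_j}\le(1+Ch)\,h(\theta\Lambda'(\theta)-\Lambda(\theta)).$$

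As $\ell_j\le C$, the $P_j$-variances of $g_j$ and $\log\ell_j$ are at most $Ch$ and $C\theta^2h$, respectively.

Let $Y_j=\prod_{i\le n}\ell_j(X_i)$, and define

$$A_j=\{S_n(g_j)\ge(1-2\varepsilon)B(\lambda,L),\ \log Y_j\le(1-\varepsilon/2)L\}.$$

Take $\eta$ and then $h_0$ small. Under $P_j^n$, the mean of $S_n(g_j)$ is then at least $(1-3\varepsilon/2)B(\lambda,L)$ by (2.9), and its variance is at most $C\lambda\le CB(\lambda,L)^2/L$. The mean of $\log Y_j$ is at most $(1-3\varepsilon/4)L$, and its variance is at most $CL$. Chebyshev's inequality gives $P_j^n(A_j)\ge1-C/(\varepsilon^2L)\ge1/2$ if $L_0$ is large.

Finally let $Z=\sum_jY_j\mathbf 1_{A_j}$. Under the original law, $\mathbb EZ\ge N/2$, and by (2.11), $\mathbb EZ^2\le Ne^{(1-\varepsilon/2)L}+N^2$. Hence

$$\mathbb P\Big(\bigcup_jA_j\Big)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac N{4(N+e^{(1-\varepsilon/2)L})},$$

which proves the proposition. □

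PROOF OF THEOREM 2. Here $\Gamma_0=0$, so all the upper bounds follow from (2.8) and Lemma 1. The lower bound in (i) follows from (ii). It remains to prove the lower bounds in (ii) and (iii).

*Part (ii).* Fix $0<\varepsilon<1/4$ and put $t_0=c/4$. Take $\delta$ from Proposition 1, with $c/4$ in place of $c$ and $s=1$. Choose $\tau\le\varepsilon$ so small that (2.7) holds and

$$B(2\tau\lambda,3L)\le\varepsilon\sqrt{\lambda L}\qquad\text{whenever }\lambda\ge t_0L.\tag{2.12}$$

This is possible by (2.1), on taking $\theta=6\varepsilon^{-1}\sqrt{L/\lambda}$ in the definition of $B$.

Let $n_k=\lceil(1+\tau)^k\rceil$ with $k$ large. Consider the bandwidths

$$h=(1+\tau)^{-i}\in\big[c\log n_k/(4n_k),\ (\log n_k)^{-p}\big],\qquad i\in\mathbb N,\tag{2.13}$$

where $p\ge1$ will be chosen below. Put $\lambda=n_kh$ and $L=\log(1/h)$, so that $\lambda\ge t_0L$. Take $F$ from Proposition 3 and set $Z=\max_{x\in F}|S_{n_k}(g_{x,h})|$. Then

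$$\mathbb P\{Z\ge(1-2\varepsilon)B(\lambda,L)\}\ge1/8.$$

Lemma 1(c) with $\theta=\pm1$ gives $\mathbb EZ\le\log(2/h)+C\lambda\le C\lambda$. We may therefore take $v=C\lambda$ in the Inequality. By (2.3) and (2.4), each tail of $Z-\mathbb EZ$ beyond $\varepsilon\sqrt{\lambda L}$ has probability at most $h^\beta$, for some $\beta\in(0,2]$ not depending on $k$, $h$ or $p$. Once $h^\beta<1/8$, it follows that $\mathbb EZ\ge(1-2\varepsilon)B(\lambda,L)-\varepsilon\sqrt{\lambda L}$. So, except with probability $h^\beta$,

$$Z\ge(1-2\varepsilon)B(\lambda,L)-2\varepsilon\sqrt{\lambda L}.$$

By Lemma 1(c) and (2.12), except with probability $2h^2$,

$$\max_{n_k\le n\le n_{k+1}}\max_{x\in F}|S_n(g_{x,h})-S_{n_k}(g_{x,h})|\le\varepsilon\sqrt{\lambda L}.$$

We have $n_{k+1}\le2n_k$ and $L_{n_{k+1},1}(h)\le3L$. So by Proposition 1, except with probability $h^2$,

$$\max_{n\le n_{k+1}}\|S_n\|_{\mathcal D(h,\delta)}\le5\varepsilon\sqrt{\lambda L}.$$

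Take $p=2/\beta$. The exceptional probabilities, summed over (2.13), are $O((\log n_k)^{-2})=O(k^{-2})$. Hence with probability 1 all three bounds hold for all large $k$ and all $h$ in (2.13).

Now let $n_k\le n\le n_{k+1}$ and $c\log n/n\le r\le b_n$. For large $k$ there is an $h$ in (2.13) with $h\le r<(1+\tau)h$. By (2.7), $g_{x,r}-g_{x,h}\in\mathcal D(h,\delta)$ for every $x$. Therefore

$$W_n(r)\ge(1-2\varepsilon)B(\lambda,L)-8\varepsilon\sqrt{\lambda L}\ge(1-C\varepsilon)B(nr,\log(1/r)),$$

where, by Lemma 1, $C$ does not depend on $\varepsilon$. This proves (ii).

*Part (iii).* Let $n_k=j^k$ for a large integer $j$. Apply Proposition 3 to the observations with indices in $(n_{k-1},n_k]$, with $h=h_{n_k}$ and $L=(1+s)\log\log n_k$. The events

$$\sup_x|S_{n_k}(g_{x,h})-S_{n_{k-1}}(g_{x,h})|\ge(1-2\varepsilon)B((n_k-n_{k-1})h,L)$$

are independent. Their probabilities are at least a constant multiple of $1/\log n_k$, so infinitely many of them occur a.s. By (2.8), $W_{n_{k-1}}(h)\le(1+o(1))B(n_{k-1}h,L)$ a.s. Lemma 1(b) now shows that the limit superior in (iii) is at least

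$$\sigma\sqrt{2(1+s)}\,\big((1-2\varepsilon)\sqrt{1-1/j}-1/\sqrt j\big).$$

Let $\varepsilon\to0$ and $j\to\infty$. □

PROOF OF THEOREM 1. Write $T_n(c)=T_n'\vee T_n''$, where $T_n'$ is the supremum over $h\le n^{-1/2}$ and $T_n''$ the supremum over $h>n^{-1/2}$.

As $h$ runs through $[c\log n/n,n^{-1/2}]$, the ratio $nh/\log(1/h)$ runs through an interval whose endpoints tend to $c$ and $\infty$. By Theorem 2(ii) and Lemma 1, $T_n'\to\gamma^*(c)$ a.s.

For fixed $0<s\le1$ and uniformly in $n^{-1/2}<h\le1$, Lemma 1(b) gives $B(nh,L_{n,s}(h))\sim\sigma\sqrt{2nhL_{n,s}(h)}$. Also

$$L_{n,s}(h)\le(1+s)(\log(1/h)\vee\log\log n).$$

Taking $s=1$, Theorem 2(i) yields $\limsup_nT_n''\le2\sigma$ a.s. Equality follows from Theorem 2(iii) with $h_n=1/\log n$. This proves the first part of (1.2).

Taking $s$ and $\varepsilon$ small in Proposition 2, we find that $\mathbb P\{T_n''>\sqrt2\sigma+\eta\}\to0$ for every $\eta>0$. Since $\gamma^*(c)\ge\sqrt2\sigma$, it follows that $T_n(c)\to\gamma^*(c)$ in probability, and hence a.s. along a subsequence. Together with $T_n(c)\ge T_n'$, this gives the second part of (1.2). □

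PROOF OF COROLLARY 1. For $K\ge0$ we have $B=B_+$, and the substitution $\theta=w/\sqrt t$ gives

$$\gamma(t)=\min_{w>0}\frac1w\Big(1+M\sum_{j\ge2}\frac{w^jt^{1-j/2}}{j!}\int K^j\Big).$$

So $\gamma$ is strictly decreasing and $\gamma^*=\gamma$. Next, $B(t,1)\ge\min\{1/\theta_0,t\Lambda(\theta_0)/\theta_0\}$ for all $\theta_0>0$, and $\Lambda$ grows exponentially. The choice $\theta_0=t^{-1/4}$ shows that $\gamma(t)\to\infty$ as $t\to0$. Since $\gamma(t)\to\sqrt2\sigma<2\sigma$ as $t\to\infty$, the corollary follows from Theorem 1. □

## 3. Proofs of Theorem 3 and Corollary 2

PROOF OF THEOREM 3. Part (a) follows from (2.8) in Case B and Lemma 1(b).

For (b), the Hartman–Wintner law of the iterated logarithm gives, for fixed $x$ and $h\le1$,

$$\limsup_{n\to\infty}T_n(c)\ge\big(2h^{-1}\operatorname{Var}g_{x,h}(X_1)\big)^{1/2}\qquad\text{a.s.}$$

As $h\to0$, the functions $x\mapsto h^{-1}Pg_{x,h}^2$ and $x\mapsto h^{-1}Pg_{x,h}$ converge in $L_1$ to $\|K\|_2^2f$ and $f$. Along a subsequence, therefore, $h^{-1}\operatorname{Var}g_{x,h}(X_1)\to\|K\|_2^2f(x)$ for almost every $x$. This settles the case $M=\infty$.

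Now suppose that $f$ is bounded away from zero on a ball and that $\limsup_nT_n(c)<\infty$ with positive probability. We must show that $\Gamma<\infty$. Choose $z$ and $h\le1/8$ such that $I_z=z+h^{1/d}I$ lies in the ball. Let

$$\mathcal G=\{g_{x,r}:(x,r)\in\Xi,\ h/4\le r\le8h\},\qquad E_n=\mathbb E\|S_n\|_{\mathcal G}.$$

With positive probability, $\|S_n\|_{\mathcal G}=O(\sqrt{n\log\log n})$. On the other hand, $E_n\le2\kappa n$, so (2.3) gives

$$\mathbb P\{\|S_n\|_{\mathcal G}\le E_n/2\}\le\exp(-E_n^2/(Cn)).$$

If $E_n/\sqrt{n\log\log n}$ were unbounded, then $\|S_n\|_{\mathcal G}/\sqrt{n\log\log n}$ would tend to infinity a.s. along a subsequence. Hence $E_n=O(\sqrt{n\log\log n})$.

For some $p>0$, the law $P$ is a mixture which gives weight $p$ to the uniform distribution on $I_z$. Define $\mathcal L_z$ as in the proof of Proposition 1. By (K.c), its members are pointwise limits of members of $\mathcal G$. Delete from the Rademacher sum the observations which come from the other component of the mixture, and use the desymmetrization inequality. With $\Pi$ binomial $(n,p)$ and $n$ large, this gives

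$$\tfrac12\varphi(\lfloor pn/2\rfloor)\le\mathbb E\varphi(\Pi)\le\mathbb E\sup_{g\in\mathcal G}\Big|\sum_{i\le n}\xi_ig(X_i)\Big|\le2E_n+\kappa\sqrt n.$$

Since $\varphi$ is nondecreasing, $\Gamma<\infty$. □

PROOF OF COROLLARY 2. (a) Discretize $(x,r)$ with mesh $\rho$. By (1.3), this gives a net for $\mathcal L$ in the supremum norm on $I$, with $O(\rho^{-d-1})$ elements and radius $O((\log(1/\rho))^{-\alpha})$. The $\varepsilon$-entropy of $\mathcal L$ is thus $O(\varepsilon^{-1/\alpha})$. For $\alpha>1/2$, Dudley's entropy bound gives $\varphi(m)=O(\sqrt m)$, so $\Gamma=0$.

To see that (K.iii) can fail, let $\chi\ge0$ be Lipschitz, compactly supported and equal to 1 on $[0,1]^d$. Let $K$ be the multiple of

$$\chi(u)\sum_{k\ge1}k^{-1-\alpha}\big(1+\cos(2\pi4^ku_1)\big)$$

which has integral 1. It satisfies (1.3), because $\sum_kk^{-1-\alpha}\min(1,4^k\rho)=O((\log(1/\rho))^{-\alpha})$.

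Let $Q$ be uniform on $[-1/4,0]\times\{0\}^{d-1}$. Consider the $2^N$ points

$$x=\Big(\tfrac12\sum_{k\le N}e_k4^{-k},0,\ldots,0\Big),\qquad e_k\in\{0,1\}.$$

If two such points $x,x'$ first differ in digit $k$, then $4^k(x_1-x_1')$ is within $1/6$ of $\pm1/2$. The different frequencies are orthogonal in $L_2(Q)$, so $g_{x,1}$ and $g_{x',1}$ are at distance at least a constant times $N^{-1-\alpha}$. This contradicts (K.iii) for large $N$.

(b) Take $R=1$. The functions $K$ which vanish outside $[-1,1]^d$ and satisfy (1.3) form a Banach space, with the left-hand side of (1.3) as norm $\|K\|_{(\alpha)}$. On this space $K\mapsto\varphi_K(m)$ is a continuous seminorm. If $\Gamma$ were finite for every member, the uniform boundedness principle would give

$$\varphi_K(m)\le C\|K\|_{(\alpha)}\sqrt{m\log\log m}\qquad\text{for all }K\text{ and all }m\ge3.\tag{3.1}$$

Let $J=m^22^m$ and $\zeta(u)=\prod_{i\le d}|\sin\pi u_i|$. Divide $[-1,1]^d$ into lattice cells of side $1/J$, and give the cells independent random signs. On each cell let $K_J(u)$ be $\zeta(Ju)$ times the sign of the cell, and put $K_J=0$ outside $[-1,1]^d$. Then $K_J$ is bounded by 1 and has Lipschitz constant $O(J)$. Hence $\|K_J\|_{(\alpha)}\le C(\log J)^\alpha\le Cm^\alpha$.

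To bound $\varphi_{K_J}(m)$ from below, keep only the terms with $|U_i|<1/2$. Except with probability $m^2/J=2^{-m}$, the corresponding points $-U_i$ occupy distinct cells. There are at least $J$ shifts $x\in J^{-1}\mathbb Z^d$ with $|x|\le1/2$, and each translate of the set of occupied cells meets at most $m^2$ such translates. So we can choose $2^m$ shifts whose translates are pairwise disjoint.

Condition on the $U_i$ and $\xi_i$. For each chosen shift $x$, with probability at least $2^{-m}$, the cell containing $x-U_i$ has sign $\xi_i$ for every retained $i$. These events are independent, so one of them occurs with probability at least $1-e^{-1}>1/2$. For that shift the Rademacher sum equals $\sum_i\zeta(JU_i)\mathbf 1\{|U_i|<1/2\}$, a variable which is bounded by $m$ and has mean $(6\pi)^{-d}m$.

Averaging over the signs, we find a choice of $K_J$ with

$$\varphi_{K_J}(m)\ge\tfrac12\big((6\pi)^{-d}-2^{-m}\big)m.$$

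For $\alpha<1/2$ and large $m$ this contradicts (3.1). So some member of the space has $\Gamma=\infty$. Add to it a multiple of a Lipschitz function supported in $[-1,1]^d$ to make its integral 1. By the entropy bound in (a), $\Gamma$ remains infinite, and Theorem 3(b) completes the proof. □
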